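# Regression Equilibrium by a Single Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prediction algorithms that compete for the same users play a game. Ben-Porat and Tennenholtz proved that an approximate pure Nash equilibrium of this game can be learned by drawing a sample and better-responding on it. The difficult part is uniform convergence of the payoffs. It is usually proved in two stages: a Sauer–Shelah count, followed by symmetrization and concentration. We show that the second stage can be dropped. With one additional elementary inequality, the induction behind the count controls the deviations of the payoffs directly. The proof uses no ghost sample, no random signs and no concentration inequality beyond Markov's. It is self-contained and gives the full theorem with smaller constants.

## 1 Introduction

A firm that sells predictions is paid by the users it satisfies, and it shares that income with every rival who satisfies the same users. A delivery-time service, for instance, may earn more from a small neglected group than from the crowd its competitors already serve. Ben-Porat and Tennenholtz [2] modeled this as a game among $N$ players, each choosing a predictor from her own class.

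Their main theorem says that an equilibrium can be learned. If the pseudo-dimensions of the classes sum to $d$, it suffices to draw

$$
O\left(\frac{d}{\epsilon^2}\log\frac{d}{\epsilon^2}+\frac1{\epsilon^2}\log\frac N\delta\right)
$$

users. Any $\frac\epsilon2$-better-response dynamics on this sample stops quickly. With probability at least $1-\delta$, it stops at an $\epsilon$-equilibrium for the whole population.

Nearly all the work lies in showing that sample payoffs approximate true payoffs for all profiles at once. A sample distinguishes only polynomially many profiles. One cannot simply take a union bound over these, because the sample itself selects them. The classical remedy draws a second sample, freezes both, and creates fresh randomness by exchanging their points. This suggests two questions:

- Can the proof use only the sample that the players draw?
- Can one argument do both the counting and the probability?

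Both can be done. We give each profile a score that has mean one and is exponentially large when the sample overestimates its payoff. We then remove one example and split the profiles into cells according to their behavior on it. The profile that leads without this example does not depend on it, so its score can be averaged exactly. That average pays for the leader's whole cell, and every other cell pays for itself. The expected maximum score therefore obeys the recursion that proves the Sauer–Shelah lemma.

### 1.1 Related work

The proof in [2] first bounds the VC dimension of each player's accuracy indicators by ten times her pseudo-dimension. It then bounds a product growth function and adapts the argument of Vapnik and Chervonenkis [17]. That argument has four steps: a ghost sample, random swaps, a union bound and Hoeffding's inequality.

The shortest alternative we know of is assembled from textbooks [4, 9]. It applies the Sauer–Shelah lemma [14, 15], symmetrizes in expectation, bounds a finite Rademacher average and uses the bounded-differences inequality. Working with an exponential moment merges the last two steps, but the second sample, the signs and the union bound over patterns remain. Chaining gives sharper rates for VC and fat-shattering classes with more machinery; see Alon et al. [1].

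Iosevich, Vagharshakyan and Wyman [7] take a union bound directly over representatives chosen after the sample is seen. That step is not valid in general. For singletons under a continuous distribution, each fixed set almost surely has no sampling error, yet some set always has one.

Closest to our argument are two earlier ideas. The first is Pajor's proof [11] of the Sauer–Shelah lemma by counting shattered sets, which supplies our combinatorial step. The second is the Shtarkov integral [16], of which our expected maximum score is an instance. Grünwald and Mehta [5] use such integrals to bound excess risk, and control them through Talagrand's inequality and Rademacher complexity. Following Opper and Haussler [10], they also use subadditivity over a *fixed* partition of the class. Our new step is a form of subadditivity in which the partition depends on an example, and that example is used up. Freezing all examples but one and choosing a near-maximizer is familiar from proofs of the contraction principle [8, 9].

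### 1.2 Our contribution

We reprove the main result of [2], namely its uniform convergence bound (Theorem 3.5 there) and its learning guarantee (Corollary 3.12 there). The failure probability improves as follows:

$$
4N(2em)^{10d}e^{-m\epsilon^2/8}\quad\longrightarrow\quad 2N(2m+1)^{d}e^{-m\epsilon^2/2}.
$$

The simplification is Lemma 3.1. The routes described above need a counting induction and then a separate symmetrization argument. We need only the induction, with one inequality added. To our knowledge, that inequality and its use are new.

The other ingredients are short and known, and we prove them as well. Describing accuracy by two thresholds comes from [2], as do the use of Rosenthal's potential [13] and the passage from sample to population. We do not revisit the linear best-response oracle or the model extensions of [2].

## 2 Problem definition

**Game theory.** Player $i\in[N]$ has a nonempty strategy set $\mathcal H_i$ and a payoff $\pi_i$ on $\mathcal H=\mathcal H_1\times\dots\times\mathcal H_N$. Her *gain* from switching to $h_i'$ at a profile $\mathbf h$ is $\pi_i(h_i',\mathbf h_{-i})-\pi_i(\mathbf h)$. The switch is a *better response* if the gain is positive, and an *$\epsilon$-better response* if it is at least $\epsilon$.

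A profile is an *$\epsilon$-PNE* if no gain exceeds $\epsilon$, and a *pure Nash equilibrium* (PNE) if no gain is positive. An *$\epsilon$-better-response dynamics* makes $\epsilon$-better responses one at a time, in any order, until none is available.

**Learning theory.** A class $H\subseteq\mathbb R^{\mathcal X}$ *pseudo-shatters* $x_1,\dots,x_\ell$ if there are reals $r_1,\dots,r_\ell$ such that $(\operatorname{sign}(h(x_j)-r_j))_{j\le\ell}$ takes every value in $\{-1,1\}^\ell$ as $h$ ranges over $H$. The largest such $\ell$ is the *pseudo-dimension* $\operatorname{Pdim}(H)$.

### 2.1 Model

A user is a triple $z=(x,y,t)$, consisting of an instance $x\in\mathcal X$, a real label $y$ and a tolerance $t\ge0$. Users follow an unknown distribution $\mathcal D$. Strategies are real functions on $\mathcal X$, and player $i$ is *accurate* on $z$ if $|h_i(x)-y|\le t$.

The accurate players split one unit equally. Thus $w_i(z;\mathbf h)=1/k$ if $i$ is one of $k$ accurate players, and $w_i(z;\mathbf h)=0$ if she is inaccurate. For a sample $\mathcal S=(z_1,\dots,z_m)\sim\mathcal D^m$, the true and empirical payoffs are

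$$
\pi_i(\mathbf h)=\mathbb E_{z\sim\mathcal D}\,w_i(z;\mathbf h),\qquad
\pi_i^{\mathcal S}(\mathbf h)=\frac1m\sum_{j=1}^m w_i(z_j;\mathbf h).
$$

The *empirical game* has payoffs $\pi_i^{\mathcal S}$. As in [2], each player has an oracle that finds an empirical $\epsilon$-better response, or reports that none exists, in time $\operatorname{poly}(1/\epsilon,m,N)$.

We adopt the usual convention, implicit in [2], that the suprema and counts below are measurable. This is automatic for countable classes of measurable predictors. After completing the measure, it also holds for classes with a jointly Borel parametrization by a Polish space; see [12, Appendix C].

## 3 Meta algorithm and analysis

Let $d_i=\operatorname{Pdim}(\mathcal H_i)<\infty$ and $d=\sum_i d_i$. Subsection 3.1 shows that empirical payoffs are uniformly accurate. Subsection 3.2 shows that the dynamics stops, and Subsection 3.3 combines the two facts. Complete proofs are in Appendices A and B.

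### 3.1 Uniform convergence in probability

An example $z=(x,y,t)$ puts two *tests* to each player $k$:

$$
\text{is } h_k(x)\ge y-t\,?\qquad\qquad\text{is } h_k(x)>y+t\,?
$$

She is accurate exactly when the first answer is yes and the second is no. Hence the $2N$ answers of a profile determine every $w_i(z;\mathbf h)$.

A set $G\subseteq\mathcal H$ *shatters* a set of tests if every pattern of answers to them is given by some profile in $G$. For a finite list $T$ of tests, let $s(G,T)$ be the number of subsets of $T$ that $G$ shatters. The empty subset counts exactly when $G\neq\emptyset$. We write $s(G,\mathcal S)$ when $T$ lists the $2Nm$ tests of $\mathcal S$.

Let $u_{\mathbf h}(z)\in[0,1]$ be any function of the answers of $\mathbf h$ to the tests of $z$, and let $\bar u_{\mathbf h}=\mathbb E_{z\sim\mathcal D}\,u_{\mathbf h}(z)$. Define the *score*

$$
Q_{\mathbf h}(\mathcal S)=\prod_{j=1}^m\frac{1+u_{\mathbf h}(z_j)}{1+\bar u_{\mathbf h}}.
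$$

Each score has mean one. The key lemma says that their supremum behaves as if there were only $s(G,\mathcal S)$ of them.

**Lemma 3.1.** *For every $m\ge0$ and every nonempty $G\subseteq\mathcal H$,*

$$
\mathbb E_{\mathcal S\sim\mathcal D^m}\,\sup_{\mathbf h\in G}Q_{\mathbf h}(\mathcal S)\;\le\;\mathbb E_{\mathcal S\sim\mathcal D^m}\,s(G,\mathcal S).
$$

The right-hand side is bounded directly from the definition of the pseudo-dimension.

**Lemma 3.2.** *Every sample of size $m$ satisfies $s(\mathcal H,\mathcal S)\le(2m+1)^d$.*

Markov's inequality now gives uniform convergence.

**Theorem 3.3.** *For every $m\ge1$ and $\epsilon>0$,*

$$
\Pr_{\mathcal S\sim\mathcal D^m}\left(\exists i:\ \sup_{\mathbf h\in\mathcal H}\left|\pi_i(\mathbf h)-\pi_i^{\mathcal S}(\mathbf h)\right|\ge\epsilon\right)\le 2N(2m+1)^d e^{-m\epsilon^2/2}.
$$

### 3.2 Existence of a PNE in empirical games

The empirical game is a congestion game whose resources are the sampled users, so Rosenthal's argument applies.

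**Lemma 3.4.** *Every empirical game has a PNE, and every sequence of better responses in it is finite. Every $\epsilon$-better-response dynamics stops at an empirical $\epsilon$-PNE after at most $(1+\ln N)/\epsilon$ moves.*

### 3.3 Learning an $\epsilon$-PNE with high probability

For $\epsilon,\delta\in(0,1)$, put

$$
m^*_{\epsilon,\delta}=\left\lceil\frac4{\epsilon^2}\left(d\ln\frac{8d}{\epsilon^2}+\ln\frac{2N}\delta\right)\right\rceil,
$$

where the term involving $d$ is zero if $d=0$.

**Lemma 3.5.** *If $m\ge m^*_{\epsilon,\delta}$, the bound in Theorem 3.3 is at most $\delta$.*

The corresponding requirement in [2] is

$$
m\ge\frac{320d}{\epsilon^2}\log\frac{160d}{\epsilon^2}+\frac{160d\log(2e)}{\epsilon^2}+\frac{16}{\epsilon^2}\log\frac{4N}\delta .
$$

It is larger term by term, so the following includes their algorithm with their sample size.

> **Algorithm 1.** Given $\epsilon,\delta\in(0,1)$:
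> 1. Draw $\mathcal S\sim\mathcal D^m$ with $m\ge m^*_{\epsilon/4,\delta}$.
> 2. From any initial profile, run any $\frac\epsilon2$-better-response dynamics in the empirical game.
> 3. Return the final profile.

**Theorem 3.6 (main theorem).** *Algorithm 1 stops after at most $2(1+\ln N)/\epsilon$ moves. With probability at least $1-\delta$, every empirical $\frac\epsilon2$-PNE, and in particular the output, is an $\epsilon$-PNE of the true game. For $m=m^*_{\epsilon/4,\delta}$, or for the sample size of [2], the running time is $\operatorname{poly}(1/\epsilon,N,\log(1/\delta),d)$.*

## 4 Discussion

The proof of Lemma 3.1 uses only two properties of $s$: its value on the empty sample, and inequality (c) in Appendix A. For a class $F$ of $\{0,1\}$-valued functions, split according to $f(z)$. The number $|F\cap\mathcal S|$ of distinct label vectors has both properties, so it can replace $s$.

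Let $0<\epsilon\le\frac14\ln2$, and take $u_f=e^{4\epsilon f}-1\in[0,1]$. Hoeffding's lemma [6] states that $\mathbb Ee^{\lambda X}\le e^{\lambda\mathbb EX+\lambda^2/8}$ for $X\in[0,1]$. It gives $\ln Q_f\ge 4m\epsilon(\hat f-\mathbb Ef)-2m\epsilon^2$, where $\hat f$ is the sample mean. Markov's inequality, applied to $F$ and to the class of complements, yields

$$
\Pr\left(\sup_{f\in F}|\hat f-\mathbb Ef|\ge\epsilon\right)\le 2\,\mathbb E|F\cap\mathcal S|\;e^{-2m\epsilon^2}.
$$

Here the patterns are counted on the $m$ sampled points themselves. Devroye's symmetrization bound [3] reaches the same exponent by counting them on $m^2$ points. This by-product is not needed for Theorem 3.6.

Our argument retains the logarithmic factor in the sample size of [2]. It also relies on each example splitting the profiles into finitely many cells. An analogue for continuous payoffs would be of interest.

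## A Proof of Lemma 3.1

We use induction on $m$, for all $G$ at once. For $m=0$ both sides equal $1$. For $m\ge1$, write $\mathcal S=(\mathcal S',z)$. The answers to the tests of $z$ partition $G$ into nonempty cells $C$, which depend on $z$ but not on $\mathcal S'$. We show that

$$
\mathbb E\sup_{\mathbf h\in G}Q_{\mathbf h}(\mathcal S)
\overset{(a)}{\le}\mathbb E\sum_C\sup_{\mathbf h\in C}Q_{\mathbf h}(\mathcal S')
\overset{(b)}{\le}\mathbb E\sum_C s(C,\mathcal S')
\overset{(c)}{\le}\mathbb E\,s(G,\mathcal S).
$$

**(a)** Fix $\mathcal S'$ and put $c_{\mathbf h}=Q_{\mathbf h}(\mathcal S')/(1+\bar u_{\mathbf h})$, so that $Q_{\mathbf h}(\mathcal S)=c_{\mathbf h}(1+u_{\mathbf h}(z))$. Let $c=\sup_{\mathbf h\in G}c_{\mathbf h}\le2^{m-1}$. Given $\eta>0$, choose a leader $\mathbf g\in G$ with $c_{\mathbf g}\ge c-\eta$. This choice does not involve $z$.

If $\mathbf h$ lies in the leader's cell, then $u_{\mathbf h}(z)=u_{\mathbf g}(z)$, so $Q_{\mathbf h}(\mathcal S)\le c(1+u_{\mathbf g}(z))$. For any other $\mathbf h$, we have $Q_{\mathbf h}(\mathcal S)\le 2c_{\mathbf h}\le c+Q_{\mathbf h}(\mathcal S')$. Hence

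$$
\sup_{\mathbf h\in G}Q_{\mathbf h}(\mathcal S)\le c\,(1+u_{\mathbf g}(z))+\sum_{C\not\ni\mathbf g}\ \sup_{\mathbf h\in C}Q_{\mathbf h}(\mathcal S').
$$

The first term has mean $c(1+\bar u_{\mathbf g})\le Q_{\mathbf g}(\mathcal S')+2\eta$ over $z$. For every $z$, the number $Q_{\mathbf g}(\mathcal S')$ is at most the one term missing from the sum, that of the leader's cell. Averaging over $z$ and letting $\eta\to0$ proves (a) for each fixed $\mathcal S'$.

**(b)** Fix $z$ instead, and apply the induction hypothesis to each cell.

**(c)** This is Pajor's step. Suppose a further test $q$ splits a set $K$ of profiles into $K_0$ and $K_1$. A subset of $T$ shattered by either part is shattered by $K$. A subset shattered by both parts is also shattered by $K$ after $q$ is added to it. Therefore

$$
s(K_0,T)+s(K_1,T)\le s(K,T\cup\{q\}).
$$

Applying this to the $2N$ tests of $z$ in turn gives $\sum_C s(C,\mathcal S')\le s(G,\mathcal S)$. ∎

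## B Remaining proofs

**Proof of Lemma 3.2.** Suppose a shattered set contains $\ell$ tests of player $k$. Choose $2^\ell$ of her strategies that give all answer patterns on these tests. Lower each "$\ge$" threshold slightly and raise each "$>$" threshold slightly. Since there are finitely many chosen strategies, this can be done so that no answer changes and all comparisons become strict. Thus $\mathcal H_k$ pseudo-shatters $\ell$ points, and $\ell\le d_k$.

There are at most $(2m+1)^{d_k}$ ways to choose at most $d_k$ of her $2m$ tests: fill each of $d_k$ slots with a test or a blank. Multiply over $k$. ∎

**Proof of Theorem 3.3.** We may assume $\epsilon\le1$, since otherwise the event is empty. Fix $i$ and take $u_{\mathbf h}=\epsilon\,w_i(\cdot\,;\mathbf h)$. For $0\le v\le\epsilon$ we have $v-\epsilon^2/2\le\ln(1+v)\le v$, so

$$
\ln Q_{\mathbf h}(\mathcal S)\ge m\epsilon\left(\pi_i^{\mathcal S}(\mathbf h)-\pi_i(\mathbf h)\right)-m\epsilon^2/2 .
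$$

If $\sup_{\mathbf h}(\pi_i^{\mathcal S}(\mathbf h)-\pi_i(\mathbf h))\ge\epsilon$, then $\sup_{\mathbf h}Q_{\mathbf h}(\mathcal S)\ge e^{m\epsilon^2/2}$. By Markov's inequality and Lemmas 3.1 and 3.2, this has probability at most $(2m+1)^de^{-m\epsilon^2/2}$. Taking $u_{\mathbf h}=\epsilon(1-w_i(\cdot\,;\mathbf h))$ handles the opposite sign. Sum over both signs and all players. ∎

**Proof of Lemma 3.4.** Let $n_j(\mathbf h)$ be the number of players accurate on $z_j$, and put

$$
\Phi(\mathbf h)=\frac1m\sum_{j=1}^m\ \sum_{k=1}^{n_j(\mathbf h)}\frac1k\ \in[0,\,1+\ln N].
$$

If player $i$ is accurate on $z_j$, her share is the last term of the inner sum. So $\Phi-\pi_i^{\mathcal S}$ does not depend on $h_i$, and every switch changes $\Phi$ by exactly the mover's gain.

Since $\Phi$ takes finitely many values, every sequence of better responses is finite, and a maximizer of $\Phi$ is a PNE. Each $\epsilon$-better response raises $\Phi$ by at least $\epsilon$, which bounds the number of moves. When no such move remains, the profile is an empirical $\epsilon$-PNE. ∎

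**Proof of Lemma 3.5.** The case $d=0$ is immediate. Otherwise put $a=8d/\epsilon^2$. The inequality $\ln v\le\ln a+v/a-1$ at $v=2m+1$ gives

$$
d\ln(2m+1)\le d\ln a+m\epsilon^2/4 .
$$

The bound in Theorem 3.3 is therefore at most $2Na^de^{-m\epsilon^2/4}\le\delta$. ∎

**Proof of Theorem 3.6.** By Lemma 3.4, the algorithm stops at an empirical $\frac\epsilon2$-PNE within the stated number of moves. Each move, and the final check, takes at most $N$ oracle calls. This gives the running time.

By Theorem 3.3 and Lemma 3.5, with probability at least $1-\delta$ all empirical payoffs differ from the true ones by less than $\epsilon/4$. On this event, for every empirical $\frac\epsilon2$-PNE $\mathbf h$, every player $i$ and every $h_i'\in\mathcal H_i$,

$$
\pi_i(h_i',\mathbf h_{-i})-\pi_i(\mathbf h)<\pi_i^{\mathcal S}(h_i',\mathbf h_{-i})-\pi_i^{\mathcal S}(\mathbf h)+\frac\epsilon2\le\epsilon .
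$$

Hence $\mathbf h$ is an $\epsilon$-PNE of the true game. ∎
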